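# POLYNOMIAL GROWTH WITH THE DIMENSION IN CARLESON'S INEQUALITY FOR SPHERICAL AND TRIANGULAR SUMS

Claude

*Autonomous unpublished manuscript*

Carleson's theorem bounds the largest partial sum of a Fourier series in $L^2$. In $d$ variables, partial sums are taken over dilates of a convex body. The corresponding inequality is known for polytopes and open for the Euclidean ball. We study how large its constant must be as $d$ increases. We show that it is at least a multiple of $d^{1/2}(\log d)^{-3/2}$ for spherical sums, for triangular sums and for the unit ball of every strictly monotone unconditional norm. The weak type constant, which governs almost everywhere convergence, is at least a multiple of $d^{1/4}(\log d)^{-11/4}$. The proof is an explicit construction.

*AMS 2020 subject classifications.* Primary 42B05; secondary 42B08, 42B25.

*Key words and phrases.* Carleson's theorem, spherical partial sums, Luzin's conjecture, maximal inequalities, high dimensions.

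**1. Introduction.** A multiple Fourier series has no preferred order of summation. The usual choice is to fix a norm on the frequencies and add the terms in order of increasing norm. The Euclidean norm gives spherical sums, and the $\ell^1$ norm gives triangular sums (see, e.g., [15]). By a theorem of Stein [12], these sums converge almost everywhere for every function in $L^2$ if and only if their supremum satisfies a weak type inequality.

In one variable the inequality is due to Carleson [2], and its strong form to Hunt [6]. Fefferman [4] and Sjölin [11] extended it to summation over polygons and cubes. Fefferman's argument treats each face separately, so its constant depends on the number of faces, which is $2^d$ for triangular sums. For spherical sums with $d\ge2$, it is not known whether the constant is finite. This is the multidimensional form of Luzin's conjecture; see [1] for its current status.

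Many maximal inequalities associated with Euclidean balls hold with constants independent of the dimension. The search for such estimates goes back to Stein [14] and is surveyed in [3]. Close relatives of the spherical partial sums have this property. Both lacunary spherical sums and Bochner–Riesz means of a fixed positive order can be compared with the heat semigroup through a square function, and the maximal theorem of [13] then gives $L^2$ bounds that do not involve $d$. One may therefore ask whether the full partial sums admit a bound that is independent of $d$, or at worst logarithmic in $d$.

The closest negative results use some freedom to change the summation method. The Haar and trigonometric systems have rearrangements for which the maximal inequality fails (see [8]). Karagulyan [7] obtained such rearrangements from half-planes with varying directions. The recent preprint [1] disproves Luzin's conjecture for metrics on the torus arbitrarily close to the flat one. For spherical sums on the standard torus, the order of the frequencies is fixed. We know of no earlier lower bound for their constant that grows like a power of $d$.

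We prove that the growth is at least polynomial. For every $\ell^p$ norm with $1\le p<\infty$, the strong type constant is at least $c\,d^{1/2}(\log d)^{-3/2}$ and the weak type constant is at least $c\,d^{1/4}(\log d)^{-11/4}$, where $c>0$ is absolute. The same bounds hold for every norm that is strictly increasing in the absolute value of each coordinate. These results do not decide Luzin's conjecture in any fixed dimension, and we do not prove matching upper bounds.

The argument has two parts. We first construct two functions whose spectra lie in different thin shells. Their supports are disjoint up to mass of order $\varepsilon^2$, but their inner product over a suitable set is of order $\varepsilon$. This takes only $O(\log^3(1/\varepsilon))$ variables. We then multiply about $\varepsilon^{-2}$ copies together, arranging for the norm to order the terms lexicographically. The gains add up to order $1/\varepsilon$, while the total loss stays bounded.

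The second part is a product version of the tree orderings in [7, 8]. The first borrows two devices from quantum computation: the pair of nearly orthogonal vectors in Grover's search algorithm [5], and the repetition of a sign over many coordinates in Shor's code [10]. No results from these works are needed.

Section 2 defines the constants and reduces the problem to a model in which the ordering is bilinear. Section 3 constructs the two functions. Section 4 gives a general bound for their products and deduces the main result, Theorem 3. Sections 5 and 6 contain the deferred proofs.

**2. Problem formulation.** We first state the inequalities under study and then describe the model in which we work.

2.1. *The maximal inequalities.* Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=\exp(2\pi i x)$. Every torus carries its Haar probability measure, and $|E|$ is the measure of a set $E$. For a norm $\rho$ on $\mathbb R^d$ and a trigonometric polynomial $f$ on $\mathbb T^d$, set

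$$S_Rf(x)=\sum_{\xi\in\mathbb Z^d:\ \rho(\xi)\le R}\hat f(\xi)\,e(\xi\cdot x),\qquad S^*f=\sup_{R\ge0}|S_Rf|.$$

Let $C(\rho)$ and $W(\rho)$ be the least constants, possibly infinite, such that

$$\|S^*f\|_2\le C(\rho)\|f\|_2,\qquad \sup_{\alpha>0}\ \alpha\,|\{S^*f>\alpha\}|^{1/2}\le W(\rho)\|f\|_2$$

for all such $f$. Both constants are at least 1. We assume throughout:

(A0) $\rho(\xi)$ depends only on $|\xi_1|,\ldots,|\xi_d|$ and is strictly increasing in each of them.

Every $\ell^p$ norm with $1\le p<\infty$ satisfies (A0).

2.2. *A limiting model.* Let $\Omega_n=\mathbb T^n\times\mathbb T^n$, with points $(y,\phi)$. Let $\mathcal H_n$ be the closed subspace of $L^2(\Omega_n)$ spanned by the characters

$$e(k\cdot y+z\cdot\phi),\qquad k\in\mathbb Z^n,\quad z\in\{-1,1\}^n.$$

Given positive integer weights $w_1,\ldots,w_n$, define the *level* of this character to be

$$\lambda(k,z)=\sum_{j=1}^n w_jz_jk_j. \tag{1}$$

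A function has level $\lambda$ if it lies in the closed span of the characters of level $\lambda$. Functions of different levels are orthogonal. If $F=\sum_\lambda F_\lambda$ is a finite sum in which $F_\lambda$ has level $\lambda$, put

$$F^*=\max_{\mu\in\mathbb Z}\Big|\sum_{\lambda\le\mu}F_\lambda\Big|.$$

The model describes frequencies near the vertices of a large box. For example, when $K$ is large, the vector with coordinates $Kz_j+w_jk_j$ has $\ell^1$ norm $nK+\lambda(k,z)$. The following lemma, proved in Section 6, transfers lower bounds from the model to $\mathbb T^d$.

LEMMA 1. *Suppose* (A0) *holds and $n\le d$. For every choice of weights and every $F\in\mathcal H_n$ with finitely many levels,*

$$\|F^*\|_2\le C(\rho)\|F\|_2,\qquad \sup_{\alpha>0}\ \alpha\,|\{F^*>\alpha\}|^{1/2}\le W(\rho)\|F\|_2. \tag{2}$$

**3. Two-level problem.** In this section all weights equal 1. Given unit vectors $f_0,f_1\in\mathcal H_D$ of levels 0 and 2 and a measurable set $A\subset\Omega_D$, define

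$$\eta=\int_A|f_0|^2+\int_{A^c}|f_1|^2,\qquad \gamma=\int_Af_0\overline{f_1}. \tag{3}$$

When $\eta$ is small, $f_1$ lives essentially on $A$ and $f_0$ on its complement. The Cauchy–Schwarz inequality gives $|\gamma|\le\sqrt\eta$. We show that this order can be attained with few variables.

THEOREM 1. *Let $q\ge10$ be an integer and let $M=2^q$. There exist $D\le12q^3$, unit vectors $f_0,f_1\in\mathcal H_D$ of levels $0$ and $2$, and a set $A$ such that $\gamma$ is real and*

$$\eta\le\frac3M,\qquad \gamma\ge\frac1{4\sqrt M},\qquad \|f_0\|_\infty,\ \|f_1\|_\infty\le2^{qD}.$$

3.1. *Colliding waves.* We single out one coordinate pair of $\Omega_D$ and call it $(s,\phi_0)$. It helps to think of $s$ as time. Put $t=2s$, which is also uniformly distributed on $\mathbb T$.

Each of the other coordinate pairs $(y,\phi)$ is assigned two parameters, $0<\ell\le1/4$ and $0<\tau<1/2$. With $[0,\ell)$ regarded as an arc of $\mathbb T$, define

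$$v_\pm=\ell^{-1/2}\,\mathbf 1_{[0,\ell)}\big(y\mp(s-\tau/2)\big)\,e(\pm\phi),\qquad u=\frac{v_++v_-}{\sqrt2},\qquad \tilde u=\frac{v_+-v_-}{\sqrt2}. \tag{4}$$

The waves $v_+$ and $v_-$ travel in opposite directions. At time $s$, the arcs supporting them intersect in a set of length $\ell\,\omega(t)$, where

$$\omega(t)=\max\{0,\ 1-\operatorname{dist}(t-\tau,\mathbb Z)/\ell\}.$$

The Fourier expansion of $v_\pm$ involves only the characters $e(k(y\mp s)\pm\phi)$. In (1), the coordinate $y$ contributes $\pm k$. The coordinate $s$, taken with sign $z=+1$, contributes $\mp k$. We thus have the following property.

(A1) The product of $e(\phi_0)$ with one factor $v_+$ or $v_-$ from each of the other $D-1$ pairs belongs to $\mathcal H_D$ and has level 0.

By linearity, the same is true with factors $u$ or $\tilde u$.

LEMMA 2. *For each fixed $s$, the functions $u$ and $\tilde u$ are orthonormal in $L^2(dy\,d\phi)$, and*

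$$\int|u\tilde u|\,dy\,d\phi=1-\Big(1-\frac2\pi\Big)\omega(t). \tag{5}$$

*If $\omega(t)=0$, then $\tilde u=\epsilon u$ for a function $\epsilon$ with values in $\{-1,1\}$.*

Thus $u$ and $\tilde u$ have the same modulus while the waves are apart, and different moduli while they overlap. We amplify this difference by taking products.

3.2. *Blocks.* A *block* consists of $12q(q-1)$ coordinate pairs. For each $j=2,\ldots,q$, it contains $6q$ pairs with $(\ell,\tau)=(2^{-j},2^{-j})$ and $6q$ pairs with $(\ell,\tau)=(2^{-j},\tfrac12-2^{-j})$. Let $U$ be the product of the functions $u$ over the block, and let $\tilde U$ be the product of the functions $\tilde u$. Set

$$I=\Big[\frac1{2M},\ \frac12-\frac1{2M}\Big],\qquad J=\Big[\frac12,\ 1\Big].$$

The complement of $I\cup J$ in $\mathbb T$ has measure $1/M$. The use of geometrically decreasing widths $\ell$ is what makes this transition set so small with so few coordinates.

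LEMMA 3. *For each fixed $s$, the functions $U$ and $\tilde U$ are orthonormal in the variables of the block. Moreover:*

(i) *If $t\in J$, then $\tilde U=\epsilon U$ for a function $\epsilon$ with values in $\{-1,1\}$, and $\int_{\{\epsilon=1\}}|U|^2=1/2$.*

(ii) *If $t\in I$, then $\int|U\tilde U|\le M^{-3/2}$.*

Lemmas 2 and 3 are proved in Section 5.

PROOF OF THEOREM 1. Take $q$ disjoint blocks, with functions $U_a,\tilde U_a$, $a=1,\ldots,q$. Together with $(s,\phi_0)$, they use $D=1+12q^2(q-1)\le12q^3$ coordinate pairs. For $B\subset\{1,\ldots,q\}$, put

$$G_B=\prod_{a\in B}\tilde U_a\prod_{a\notin B}U_a.$$

For each $s$, these $M$ functions are orthonormal in the block variables. Define

$$g_0=G_\varnothing,\qquad g_1=\frac1{\sqrt{M-1}}\sum_{B\ne\varnothing}G_B=\frac{\prod_{a=1}^q(U_a+\tilde U_a)-g_0}{\sqrt{M-1}}, \tag{6}$$

and set

$$f_0=e(\phi_0)\,g_0,\qquad f_1=\zeta\,e(\phi_0+2s)\,g_1,\qquad A=\{|g_1|>|g_0|\}.$$

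Here $\zeta$ is a constant of modulus 1, to be chosen below. The functions $f_0$ and $f_1$ are unit vectors, and by (A1) they have levels 0 and 2. Since $|u|,|\tilde u|\le2^{(q+1)/2}$, both are bounded by

$$\sqrt M\,2^{(q+1)(D-1)/2}\le2^{qD}.$$

For fixed $s$, integrate over the block variables and write

$$\eta(s)=\int\min\{|g_0|^2,|g_1|^2\},\qquad \gamma(s)=\int\mathbf 1_A\,g_0\overline{g_1}.$$

Then $\eta=\int\eta(s)\,ds$ and $\gamma=\bar\zeta\int e(-2s)\gamma(s)\,ds$. For every $s$,

$$\max\{\eta(s),|\gamma(s)|\}\le\int|g_0g_1|\le1. \tag{7}$$

*Case* 1. $t\in J$. By Lemma 3(i), $\tilde U_a=\epsilon_aU_a$ for each $a$. Let $E$ be the set on which every $\epsilon_a$ equals 1. The blocks involve disjoint variables, so $\int_E|g_0|^2=1/M$. From (6),

$$g_1=\sqrt{M-1}\,g_0\quad\text{on }E,\qquad g_1=-\frac{g_0}{\sqrt{M-1}}\quad\text{off }E.$$

The section of $A$ at time $s$ is therefore $E\cap\{g_0\ne0\}$, and

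$$\eta(s)=\frac1M+\frac{1-1/M}{M-1}=\frac2M,\qquad \gamma(s)=\frac{\sqrt{M-1}}M. \tag{8}$$

*Case* 2. $t\in I$. For nonempty $B$, Lemma 3(ii) gives

$$\int|g_0G_B|=\prod_{a\in B}\int|U_a\tilde U_a|\le M^{-3/2}.$$

Summing over the $M-1$ such sets, we obtain

$$\int|g_0g_1|\le\sqrt{M-1}\,M^{-3/2}\le\frac1M. \tag{9}$$

The remaining times have measure $1/M$, and for these we use (7). Combining (7)–(9) gives

$$\eta\le\frac12\cdot\frac2M+\frac12\cdot\frac1M+\frac1M\le\frac3M.$$

Because $|\int_Je(-t)\,dt|=1/\pi$, the same estimates give

$$|\gamma|\ge\frac{\sqrt{M-1}}{\pi M}-\frac1{2M}-\frac1M\ge\frac1{4\sqrt M},$$

where the last step uses $M\ge2^{10}$. Finally, choose $\zeta$ so that $\gamma$ is positive. This does not affect $A$ or $\eta$. □

**4. Multilevel problem.** We now combine many copies of a two-level pair. The first result applies to any pair, and the second specializes it to the pair of Theorem 1.

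4.1. *General bound.* Let $f_0,f_1\in\mathcal H_D$ be unit vectors of levels 0 and 2 for unit weights. Let $A$, $\eta$ and $\gamma$ be as in (3), and let $m$ be a positive integer. We impose three conditions.

(B1) $\gamma$ is real and positive.

(B2) $m\eta\le1$ and $mD\le d$.

(B3) $\|f_0\|_\infty,\ \|f_1\|_\infty\le2^b$ for some $b\ge1$.

THEOREM 2. *Under* (A0) *and* (B1)–(B3),

$$C(\rho)\ge\frac{m\gamma}4,\qquad W(\rho)\ge\frac{m^{3/4}\gamma}{140\sqrt b}. \tag{10}$$

The proof is in Section 6. Each copy adds about $\gamma/2$ to the maximal partial sum and multiplies the contribution of later copies by $1-\eta/2$. The weak type bound is smaller because the $L^2$ mass of a product of $m$ factors can spread over about $b\sqrt m$ dyadic ranges of size.

4.2. *Growth with the dimension.* We can now prove the main result.

THEOREM 3. *There is an absolute constant $c>0$ such that, for every $d\ge2$ and every norm $\rho$ on $\mathbb R^d$ satisfying* (A0),

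$$C(\rho)\ge\frac{c\,d^{1/2}}{(\log d)^{3/2}},\qquad W(\rho)\ge\frac{c\,d^{1/4}}{(\log d)^{11/4}}. \tag{11}$$

*In particular, these bounds hold for spherical and triangular sums.*

PROOF. Since $C(\rho),W(\rho)\ge1$, we may assume $d\ge3\cdot10^3\cdot2^{10}$. Let $q\ge10$ be the largest integer with $3q^32^q\le d$, and put $M=2^q$. Then $q\le\log_2d$, and

$$d<3(q+1)^32^{q+1}\le8q^3M.$$

Hence

$$M\ge\frac d{8(\log_2d)^3}. \tag{12}$$

Take the pair of Theorem 1, with $m=M/4$ and $b=qD\le12q^4$. We have $m\eta\le3/4$ and $mD\le3q^3M\le d$, so (B1)–(B3) hold. Theorem 2 yields

$$C(\rho)\ge\frac{\sqrt M}{64},\qquad W(\rho)\ge\frac{M^{1/4}}{6000\,q^2}.$$

Now (11) follows from (12). □

4.3. *Fourier integrals.* The strong type bound passes to $\mathbb R^d$ by the transference argument of Kenig and Tomas [9]. We include the short proof.

COROLLARY 1. *Under* (A0), *the maximal operator*

$$h\mapsto\sup_{R>0}\Big|\int_{\rho(\xi)\le R}\hat h(\xi)\,e(\xi\cdot x)\,d\xi\Big|$$

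*has norm at least $c\,d^{1/2}(\log d)^{-3/2}$ on $L^2(\mathbb R^d)$.*

PROOF. Let $f$ be a trigonometric polynomial. All of its nonzero partial sums are obtained from finitely many radii $R_j>0$, which we may choose different from the norms of its frequencies. Take a Schwartz function $g$ with $\|g\|_2=1$ and $\hat g$ compactly supported, and put

$$h_\delta(x)=\delta^{d/2}g(\delta x)f(x).$$

For small $\delta$, the partial integral of $h_\delta$ at radius $R_j$ equals $\delta^{d/2}g(\delta x)S_{R_j}f(x)$. For every continuous periodic function $\psi$,

$$\int_{\mathbb R^d}\delta^d|g(\delta x)|^2\psi(x)\,dx\to\int_{\mathbb T^d}\psi\qquad\text{as }\delta\to0.$$

Applying this to $|f|^2$ and to $(S^*f)^2$ shows that the norm on $\mathbb R^d$ is at least $C(\rho)$. □

**5. Proofs for the two-level problem.**

PROOF OF LEMMA 2. For fixed $s$, the functions $v_+$ and $v_-$ have norm 1. They are orthogonal because $e(\phi)$ and $e(-\phi)$ are. It follows that $u$ and $\tilde u$ are orthonormal.

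The set of $y$ lying in exactly one of the two supporting arcs has length $2\ell(1-\omega)$. On this set $\tilde u=\pm u$, with the sign determined by the arc, and $|u\tilde u|=1/(2\ell)$. It therefore contributes $1-\omega$ to (5).

On the intersection of the arcs, which has length $\ell\omega$,

$$u=\sqrt{2/\ell}\,\cos2\pi\phi,\qquad \tilde u=i\sqrt{2/\ell}\,\sin2\pi\phi.$$

Here $|u\tilde u|=\ell^{-1}|\sin4\pi\phi|$, and the contribution is $2\omega/\pi$. Outside the arcs both functions vanish. This proves (5).

If $\omega=0$, the arcs are disjoint. We then take $\epsilon=-1$ on the support of $v_-$ and $\epsilon=1$ elsewhere. □

PROOF OF LEMMA 3. Orthonormality follows from Lemma 2, since the factors depend on separate variables once $s$ is fixed.

For every pair in the block, the interval $(\tau-\ell,\tau+\ell)$ is contained in $(0,1/2)$. If $t\in J$, every $\omega(t)$ therefore vanishes. Lemma 2 gives $\tilde U=\epsilon U$, where $\epsilon$ is a product of signs. Orthogonality says that $\int\epsilon|U|^2=0$, and $\int|U|^2=1$. This proves (i).

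Next suppose $2^{-q-1}\le t\le1/4$. Choose $j\in\{2,\ldots,q\}$ with $2^{-j-1}\le t\le2^{-j}$. The $6q$ pairs with $\ell=\tau=2^{-j}$ then have $\omega(t)\ge1/2$. If instead $1/4\le t\le1/2-2^{-q-1}$, apply the same argument to $1/2-t$ and the pairs with $\tau=1/2-\ell$.

Thus, for every $t\in I$, at least $6q$ of the integrals in (5) are at most $1/2+1/\pi$, and all the others are at most 1. Since $(1/2+1/\pi)^6<0.31<2^{-3/2}$,

$$\int|U\tilde U|\le\Big(\frac12+\frac1\pi\Big)^{6q}\le M^{-3/2},$$

which is (ii). □

**6. Proofs for the multilevel problem.**

PROOF OF LEMMA 1. If $n<d$, multiply $F$ by $e(\phi_{n+1}+\cdots+\phi_d)$ and give the new coordinates weight 1. This changes neither the levels nor the moduli, so we may assume $n=d$. Suppose first that $F$ is a trigonometric polynomial.

A convex function is differentiable almost everywhere. Choose $a\in(0,\infty)^d$ at which $\rho$ is differentiable, and let $\nu=\nabla\rho(a)$. If $a^{(j)}$ is $a$ with its $j$th coordinate replaced by zero, then convexity and (A0) give

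$$\nu_ja_j\ge\rho(a)-\rho(a^{(j)})>0.$$

So every $\nu_j$ is positive. By homogeneity,

$$\rho(Ka+v)=K\rho(a)+\nu\cdot v+o(1)\qquad\text{as }K\to\infty, \tag{13}$$

uniformly for $v$ in bounded sets.

Fix $L>0$ such that $\sum_j\nu_j|k_j|<L/4$ for every character $(k,z)$ occurring in $F$. Define the positive integers

$$P_j=\lceil Lw_j/\nu_j\rceil,\qquad Q_j=\lceil Ka_j\rceil,$$

and the map $\iota_K:\mathbb T^d\to\Omega_d$ given by $y_j=P_jx_j$ and $\phi_j=Q_jx_j$. Composition with $\iota_K$ turns the character $(k,z)$ into the character with frequency $\xi_j=P_jk_j+Q_jz_j$. For large $K$, we have $|\xi_j|=Q_j+P_jz_jk_j$, so (A0) and (13) imply

$$\rho(\xi)=\rho(Q)+\sum_j\nu_jP_jz_jk_j+o(1).$$

As $|\nu_jP_j-Lw_j|\le\nu_j$, it follows that for large $K$ every character occurring in $F$ satisfies

$$|\rho(\xi)-\rho(Q)-L\lambda(k,z)|<L/2.$$

The partial sum of $F\circ\iota_K$ at radius $\rho(Q)+L(\mu+1/2)$ therefore consists of exactly the terms of level at most $\mu$. Consequently,

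$$F^*\circ\iota_K\le S^*(F\circ\iota_K). \tag{14}$$

Let $(k,l)\in\mathbb Z^d\times\mathbb Z^d$ be nonzero. The $P_j$ are fixed and each $Q_j$ tends to infinity, so the vector $(P_jk_j+Q_jl_j)_j$ is nonzero for all large $K$. By Weyl's criterion, the image of Haar measure under $\iota_K$ converges weakly to Haar measure on $\Omega_d$. Since $F$ and $F^*$ are continuous,

$$\|F\circ\iota_K\|_2\to\|F\|_2,\qquad \|F^*\circ\iota_K\|_2\to\|F^*\|_2.$$

Since $\{F^*>\alpha\}$ is open,

$$|\{F^*>\alpha\}|\le\liminf_{K\to\infty}|\{F^*\circ\iota_K>\alpha\}|.$$

Together with (14), these limits prove (2) for trigonometric polynomials.

For general $F$, approximate each $F_\lambda$ in $L^2$ by trigonometric polynomials of level $\lambda$. There are finitely many levels, so the corresponding maximal functions converge to $F^*$ in $L^2$, and almost everywhere along a subsequence. Both inequalities in (2) pass to the limit, the second by Fatou's lemma. □

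PROOF OF THEOREM 2. Identify $\Omega_{mD}$ with $(\Omega_D)^m$ and write its points as $x=(x_1,\ldots,x_m)$. Give every coordinate of the $i$th factor the weight $2^{m-i}$. Let $f=(f_0+f_1)/\sqrt2$ and

$$F(x)=\prod_{i=1}^mf(x_i)=2^{-m/2}\sum_{\beta\in\{0,1\}^m}\ \prod_{i=1}^mf_{\beta_i}(x_i). \tag{15}$$

Then $\|f\|_2=\|F\|_2=1$. The term indexed by $\beta$ has level $2\sum_i2^{m-i}\beta_i$. The levels therefore put the strings $\beta$ in lexicographic order.

Let $T(x)$ be the sum of those terms in (15) for which $\beta$ strictly precedes the string $(\mathbf 1_A(x_1),\ldots,\mathbf 1_A(x_m))$. Clearly $|T|\le F^*$. Group the terms according to the first position $i$ at which the two strings differ. At that position we must have $\beta_i=0$ and $x_i\in A$, and the later entries of $\beta$ are unrestricted. Thus

$$T(x)=\sum_{i=1}^m\Big(\prod_{j<i}h(x_j)\Big)\,g(x_i)\prod_{j>i}f(x_j), \tag{16}$$

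where

$$h=\frac{\mathbf 1_{A^c}f_0+\mathbf 1_Af_1}{\sqrt2},\qquad g=\frac{\mathbf 1_Af_0}{\sqrt2}.$$

By (B1),

$$\langle g,f\rangle=\frac12\Big(\int_A|f_0|^2+\gamma\Big)\ge\frac\gamma2.$$

Since $f_0$ and $f_1$ are orthogonal, $\int_{A^c}f_0\overline{f_1}=-\gamma$. Since $\gamma$ is real, $\int_Af_1\overline{f_0}=\gamma$. These two cross terms cancel in $\langle h,f\rangle$, leaving

$$\langle h,f\rangle=\frac12\Big(\int_{A^c}|f_0|^2+\int_A|f_1|^2\Big)=1-\frac\eta2.$$

Taking the inner product of (16) with $F$ and using (B2), we find

$$\int F^*|F|\ \ge\ \langle T,F\rangle\ \ge\ \frac\gamma2\sum_{i=1}^m\Big(1-\frac\eta2\Big)^{i-1}\ \ge\ \frac{m\gamma}2\Big(1-\frac{m\eta}2\Big)\ \ge\ \frac{m\gamma}4. \tag{17}$$

Hence $\|F^*\|_2\ge m\gamma/4$, and Lemma 1 gives the first bound in (10).

For the second bound, we may assume that $W=W(\rho)$ is finite. By Lemma 1, every measurable set $E$ satisfies

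$$\int_EF^*\le\int_0^\infty\min\{|E|,\ W^2/\alpha^2\}\,d\alpha=2W|E|^{1/2}.$$

Apply this to the sets $E_k=\{2^k\le|F|<2^{k+1}\}$, $k\in\mathbb Z$. With $p_k=\int_{E_k}|F|^2$, we have $|E_k|\le2^{-2k}p_k$, and so

$$\int F^*|F|\le4W\sum_k\sqrt{p_k}. \tag{18}$$

Under the probability measure $|F|^2dx$, the variable $X=\log_2|F|$ is a sum of $m$ independent, identically distributed terms. We have $r^2(\log_2r)^2\le1$ for $0<r\le1$, and $|f|\le2^{b+1}$ by (B3). Each term therefore has second moment

$$\int|f|^2(\log_2|f|)^2\le1+(b+1)^2\le9b^2.$$

Let $\bar X$ be the mean of $X$ and put $\sigma=3b\sqrt m$. The variance of $X$ is at most $\sigma^2$, and $p_k$ is the probability that $\lfloor X\rfloor=k$. It follows that

$$\sum_kp_k(k-\bar X)^2\le(\sigma+1)^2\le4\sigma^2.$$

By the Cauchy–Schwarz inequality,

$$\Big(\sum_k\sqrt{p_k}\Big)^2\le\sum_kp_k\Big(1+\frac{(k-\bar X)^2}{\sigma^2}\Big)\cdot\sum_k\Big(1+\frac{(k-\bar X)^2}{\sigma^2}\Big)^{-1}\le5(1+\pi\sigma)\le25\sigma. \tag{19}$$

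Here the last sum was bounded by the maximum of the summand plus its integral. Combining (17)–(19) gives $m\gamma/4\le20W\sqrt\sigma$. Therefore

$$W\ge\frac{m^{3/4}\gamma}{80\sqrt{3b}}\ge\frac{m^{3/4}\gamma}{140\sqrt b}.\qquad\square$$

**7. Concluding remarks.** The exponent $1/2$ is the best that Theorem 2 can give. Since $\gamma\le\sqrt\eta$, condition (B2) forces $m\gamma\le\sqrt m\le\sqrt d$. Theorem 1 attains this limit up to a logarithmic factor, so a larger exponent would require more than products of two-level pairs.

For triangular sums the constant is finite, and Theorem 3 bounds its actual rate of growth from below. To obtain an upper bound, split $f$ into $2^d$ pieces $f_z$, $z\in\{-1,1\}^d$, with disjoint spectra lying in the corresponding orthants. Apply the Carleson–Hunt inequality to $\theta\mapsto f_z(x+\theta z)$ and add the results using the Cauchy–Schwarz inequality. This gives $C(\ell^1)=O(2^{d/2})$. We do not know whether a polynomial upper bound holds.

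For spherical sums, the examples become large only by using new variables, so they are consistent with Luzin's conjecture in every fixed dimension. They show that any proof of the conjecture must produce a weak type constant of at least $d^{1/4-o(1)}$.
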